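\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumptions}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
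\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The Core of a Product of Ideals]{A Brian\c{c}on--Skoda Theorem and Formulas \\ for the Core of a Product of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element lies in the core of an ideal if it lies in every reduction of that ideal. The Brian\c{c}on--Skoda theorem bounds the core from below, but the bound is usually far from sharp, and the known general formulas for the core require the $G_\ell$ property. We prove a Brian\c{c}on--Skoda theorem for arbitrary products of ideals, valid in all regular local rings, in which the exponent of the $j$th factor is only the analytic spread $\ell_j$ of $\fa_1\cdots\fa_j$. In characteristic zero it gives $\adj(\fa_1^{\ell_1}\cdots\fa_r^{\ell_r})\subset\core(\fa_1\cdots\fa_r)$. We then show that these exponents determine the core exactly for two large classes of products, which need not be monomial, normal, or $G_\ell$.
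\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a Noetherian local ring $R$ with infinite residue field. A subideal $J$ is a \emph{reduction} of $I$ if $I^{n+1}=JI^n$ for some $n$, that is, if $I$ lies in the integral closure $\overline{J}$. Every reduction contains one that is generated by $\ell$ elements, where $\ell=\ell(I)$ is the \emph{analytic spread} of $I$, the dimension of its special fiber ring. Following Rees and Sally \cite{RS}, the intersection of all the reductions is called the \emph{core} of $I$. When $R$ is regular, the Brian\c{c}on--Skoda theorem of Lipman and Sathaye \cite{LS} says that $\overline{I^{\ell+k}}\subset J^{k+1}$ for every reduction $J$ and every $k\geq0$. In particular $\overline{I^\ell}\subset\core(I)$.

Lipman \cite{Lipman} showed that the integral closure can be replaced here by the adjoint, or multiplier ideal. The resulting bound $\adj(I^\ell)\subset\core(I)$ is sometimes an equality. Huneke and Swanson \cite{HS} proved this for integrally closed ideals in dimension two, and Hyry and Smith \cite{HyS} proved it in characteristic zero for zero-dimensional ideals whose Rees algebras have rational singularities. Once $\ell$ exceeds the height of $I$, however, the bound can be very weak. For $I=(x_1,x_2)\fm$ in $d$ variables it gives $(x_1,x_2)^{d-1}\fm^2$, while the core is $(x_1,x_2)\fm^2$.

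The general formulas for the core come from the theory of residual intersections. Polini and Ulrich \cite{PU} identified the core with a graded component of a canonical module, assuming that $I$ has the $G_\ell$ property and that its powers satisfy depth conditions. The equimultiple case was found independently by Huneke and Trung \cite{HT}. B.~Smith \cite{Smith} computed the core of a strongly stable ideal of degree two, where the depth conditions fail, and Fouli, Monta\~no, Polini and Ulrich \cite{FMPU} studied lex-segment ideals and other monomial ideals. The formulas in all of these papers need the $G_\ell$ property, without which general reductions need not detect the core \cite[Example 4.11]{CPU}. Yet this property is easily lost on taking products. It already fails for $(x_1,x_2)^2\fm$ in three variables.

In this paper we find the core of such products. Let $I=\fa_1\cdots\fa_r$ be any product of nonzero proper ideals in a regular local ring, and set $\ell_j=\ell(\fa_1\cdots\fa_j)$. We prove (Corollary \ref{product BS}) that
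\[
\overline{\fa_1^{\ell_1+k}\fa_2^{\ell_2+k}\cdots\fa_r^{\ell_r+k}}\subset J^{k+1}
\]
for every reduction $J$ of $I$. In residue characteristic zero the same holds with the adjoint in place of the integral closure. The classical theorem gives this inclusion with every $\ell_j$ replaced by the largest one, $\ell_r$.

Our main results show that the new exponents are the right ones. Suppose that $R$ is a Gorenstein local domain containing $\QQ$ and that $\ell_j=\h\fa_j$ for every $j$. Under any one of three hypotheses we show (Theorem \ref{core thm}) that the core of $I$ is the component of degree $(\ell_1,\ldots,\ell_r)$ of the canonical sheaf of the blowup of $I$. If this blowup has rational singularities, the formula reads
\[
\core(\fa_1\cdots\fa_r)=\adj\big(\fa_1^{\h\fa_1}\cdots\fa_r^{\h\fa_r}\big).
\]
For $r=1$ this is the classical equality of core and adjoint. At the other extreme, for arbitrary zero-dimensional ideals in disjoint sets of variables, the core is the sum of the contributions of the $r!$ orderings of the factors (Theorem \ref{disjoint thm}). This formula contains the Dedekind--Mertens lemma. We do not obtain a formula for every ideal; see Remark \ref{limits}.

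Several ingredients are borrowed. The use of an exact Koszul complex on a blowup is standard in proofs of Skoda's theorem \cite{Lipman}, \cite[\S9.6]{Laz}, and Ma, McDonald, R.G. and Schwede \cite{MMRS} use the Eagon--Northcott complex in the same way for powers. What we add is a different twist for each term of the complex. The Ext conditions in Theorem \ref{Ext BS} are modeled on those of \cite{CEU}. Varying one generator of a reduction and then polarizing is the method of \cite{HS,HyS,PU}. Refinements of the Brian\c{c}on--Skoda theorem in other directions are due to Aberbach and Huneke \cite{AH}, who use unmixed parts as coefficients, and to Andersson \cite{And}, who studies membership in a product of ideals rather than in its reductions.

The paper is organized as follows. Section 2 fixes notation and collects the results that we quote. Section 3 contains the Brian\c{c}on--Skoda theorems, which bound the core from below. In Section 4 we bound the core from above, using a single special reduction instead of general ones. The two bounds are combined in Section 5.

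\section{Preliminaries}

\begin{ass}\label{ring}
Throughout, $(R,\fm)$ is a Gorenstein local domain of dimension $d\geq1$ with infinite residue field. We write $K$ for its fraction field, $\overline K$ for an algebraic closure of $K$, and $E=H^d_\fm(R)$. All ideals are nonzero.
\end{ass}

An ideal $I$ has the \emph{$G_s$ property} if $\mu(I_\fp)\leq\h\fp$ for all primes $\fp\supset I$ of height less than $s$, where $\mu$ denotes the minimal number of generators. It has the $G_\infty$ property if this holds for all $s$. We write $I_{\leq n}$ for the intersection of the primary components of $I$ of height at most $n$; this is $R$ if there are none. We set $\ell(R)=0$.

A \emph{model} is an integral scheme $X$ with a projective birational morphism $\pi:X\to\Spec R$. The closed fiber of any model is denoted by $Z$. For the blowup $\Bl(I)$ of a proper ideal, $\dim Z=\ell(I)-1$. If $\xi\in X$ lies over $\fp$, the dimension formula gives
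\begin{equation}\label{dim}
\dim\cO_{X,\xi}=\h\fp-\operatorname{trdeg}_{\kappa(\fp)}\kappa(\xi).
\end{equation}
The dualizing complex $\omega_X^\bullet=\pi^!R$ has cohomology in nonnegative degrees. The canonical sheaf $\omega_X=\mathcal H^0(\omega^\bullet_X)$ is a subsheaf of the constant sheaf $K$. It satisfies $S_2$, so membership in it can be tested in codimension one. We use the following facts from duality theory \cite{RD}.
\begin{itemize}
\item[(D1)] For $\cF$ coherent, $H^{d-n}_Z(X,\cF)$ is the Matlis dual of $\Ext^n_X(\cF,\omega^\bullet_X)$.
\item[(D2)] The trace $\mathbf R\Gamma(X,\omega_X)\to R$ induces the inclusion $H^0(X,\omega_X)\subset R$.
\item[(D3)] If $\nu:Y\to Y'$ is a finite morphism of models, then $\nu_*\omega_Y=\omega_{Y'}:_K\nu_*\cO_Y$.
\end{itemize}

For an ideal $\fc$ with blowup $Y$, we define the ideal
\[
\Omega(\fc)=H^0(Y,\fc\,\omega_Y).
\]
It is the degree one component of the canonical module of the Rees algebra of $\fc$. All products $\fa_1^{n_1}\cdots\fa_r^{n_r}$ with positive exponents have the same blowup $Y$, and each $\fa_j\cO_Y$ is invertible. Hence, if $n_j\geq1$, $m_j\geq0$, and $B$ is an ideal with $B\cO_Y=\fa_1^{m_1}\cdots\fa_r^{m_r}\cO_Y$, then
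\begin{equation}\label{cancel}
\Omega(\fa_1^{n_1+m_1}\cdots\fa_r^{n_r+m_r}):B=\Omega(\fa_1^{n_1}\cdots\fa_r^{n_r}).
\end{equation}

If $R$ is excellent and contains $\QQ$, the \emph{adjoint} of $\fc$ is $\adj(\fc)=H^0(X,\fc\,\omega_X)$, where $X$ is any regular model on which $\fc$ becomes invertible. One has $\adj(\fc)\subset\Omega(\fc)$, with equality when $\Bl(\fc)$ has rational singularities. If $R$ is regular, then $\overline\fc\subset\adj(\fc)$.

Three deeper theorems are needed, but only for Theorem \ref{flag BS}.
\begin{itemize}
\item[(V1)] If $R$ is excellent and contains $\QQ$, and $\rho:X\to X'$ is a morphism of models with $X$ regular, then $R^i\rho_*\omega_X=0$ for $i>0$. This is Grauert--Riemenschneider vanishing, proved in this generality by Murayama \cite{Mur}.
\item[(V2)] If $(A,\mathfrak n)$ is an excellent normal local domain of positive residue characteristic, with absolute integral closure $A^+$, then $H^i_{\mathfrak n}(A^+)=0$ for $i<\dim A$. This is due to Hochster and Huneke \cite{HH} and to Bhatt \cite[Theorem 5.1]{BhattCM}.
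\item[(V3)] If $R$ is regular and $W\to\Spec R$ is proper and surjective, then $R\to\mathbf R\Gamma(W,\cO_W)$ splits in the derived category \cite{BhattDS}.
\end{itemize}

We end the section with three lemmas. The second is the usual general position argument, which goes back to Artin and Nagata \cite{AN}.

\begin{lem}\label{depth}
Let $X$ be a model with $\dim Z\leq n-1$. Let $\cF$ be a quasi-coherent sheaf such that $H^i_{\fm_\xi}(\cF_\xi)=0$ for all $\xi\in Z$ and $i<\dim\cO_{X,\xi}$. Then $H^{d-n}_Z(X,\cF)=0$.
\end{lem}

\begin{proof}
Let $\mathcal H^i_Z(\cF)$ be the first nonzero local cohomology sheaf, if there is one, and let $\xi$ be an associated point of it. Then $H^i_{\fm_\xi}(\cF_\xi)=H^0_{\fm_\xi}(\mathcal H^i_Z(\cF)_\xi)\neq0$. So $i\geq\dim\cO_{X,\xi}\geq d-n+1$ by \eqref{dim}, and the local-to-global spectral sequence gives the result.
\end{proof}

\begin{lem}\label{general}
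Suppose that $R$ contains $\QQ$. Let $H$ be a proper ideal having the $G_s$ property, with $\ell(H)\leq s$. Then $H$ has an $s$-generated reduction $J$ such that $J_\fp=H_\fp$ whenever $\h\fp<s$. In particular $J$ has the $G_\infty$ property.
\end{lem}

\begin{proof}
Let $V$ be the $\QQ$-span of a finite generating set of $H$, and let $F$ be the special fiber ring of $H$. Write $M_i=H/(f_1,\ldots,f_i)$. We choose $f_1,\ldots,f_s\in V$ successively so that $\dim F/(f_1,\ldots,f_i)\leq s-i$ and
\[
\mu((M_i)_\fp)\leq\max\{0,\h\fp-i\}\quad\text{for all }\fp\supset H\text{ with }\h\fp<s.
\]
This holds for $i=0$. Suppose it holds for some $i<s$. A prime $\fp$ as above with $\mu((M_i)_\fp)=\h\fp-i>0$ is minimal in the closed set $\{\fq\supset H:\mu((M_i)_\fq)\geq\h\fp-i\}$, so there are finitely many such primes. We need $f_{i+1}$ to be nonzero in $M_i\otimes\kappa(\fp)$ for each of them, and to avoid the positive-dimensional minimal primes of $(f_1,\ldots,f_i)F$. These conditions exclude only finitely many proper subspaces of $V$. Now take $J=(f_1,\ldots,f_s)$.
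\end{proof}

\begin{lem}\label{interp}
Let $A$ be a local ring containing $\QQ$, and let $w$ be an element of an $A$-algebra which is integral over $A$. Then $1+\lambda w$ is a unit of $A[w]$ for all but finitely many $\lambda\in\QQ$. For any infinite set of such $\lambda$, the elements $(1+\lambda w)^{-1}$ generate $A[w]$ as an $A$-module.
\end{lem}

\begin{proof}
Let $p$ be a monic polynomial of degree $N$ with $p(w)=0$. For all but finitely many $\lambda\neq0$ the element $p(-1/\lambda)$ is a unit of $A$, and then $w+1/\lambda$ is a unit of $A[w]$. Let $\lambda_1,\ldots,\lambda_N$ be distinct nonzero members of the given set. The polynomials $\prod_{j\neq i}(1+\lambda_jW)$ form a $\QQ$-basis of the polynomials of degree less than $N$. So their values at $w$ generate $A[w]$. Now divide by the unit $\prod_j(1+\lambda_jw)$.
\end{proof}

\section{Brian\c{c}on--Skoda Theorems for Colon Ideals and Products}

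Here we show that a power of $J$ contains not only the ideal given by the classical theorem, but also certain colon ideals of it. All of our statements come from the following proposition. The point is that each sheaf $\cB_n$ has to satisfy only one vanishing condition.

\begin{prop}\label{key}
Let $J=(f_1,\ldots,f_s)$, let $z\in R$, and let $k\geq0$. Let
\[
X\to X_{s-1}\to\cdots\to X_1\to X_0=\Spec R
\]
be morphisms of models, with $J\cO_X$ invertible. Let $\cN$ and $\cB_n$ be quasi-coherent subsheaves of the constant sheaf $\overline K$ on $X$ and on $X_n$ respectively, with $\cB_0=\cO_{X_0}$. Assume that
\begin{itemize}
\item[(i)] $J\cB_{n-1}\cO_{X_n}\subset\cB_n$ and $H^{d-n}_Z(X_n,\cB_n)=0$ for $1\leq n<s$;
\item[(ii)] $z\cB_{s-1}\cO_X\subset J^{s+k}\cN$.
\end{itemize}
Then $z$ is a section of $\cN$, and the map $E\to H^d_Z(X,\cN)$ induced by this section vanishes on $0:_EJ^{k+1}$. If $\cN=\omega_X$, then $z\in J^{k+1}$.
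\end{prop}

\begin{proof}
The ideal $(T_1,\ldots,T_s)^{k+1}\subset\mathbb Z[T]$ has a linear resolution, the Eagon--Northcott complex \cite{EN}. Dualizing the resolution of the quotient ring gives a complex
\[
0\to\mathbb Z[T]\to\mathbb Z[T]^{b_1}\to\cdots\to\mathbb Z[T]^{b_s}\to0.
\]
The entries of its first matrix generate $(T)^{k+1}$, and the entries of the others are linear forms. It becomes split exact when any $T_j$ is set equal to $1$. Let $\delta$ denote its matrices evaluated at $T_i=f_i$. Then
\begin{equation}\label{exact}
0\to\cN\xrightarrow{\delta}(J^{k+1}\cN)^{b_1}\xrightarrow{\delta}\cdots\xrightarrow{\delta}(J^{k+s}\cN)^{b_s}\to0
\end{equation}
is exact. Indeed, where $f_j$ generates $J\cO_X$, it is isomorphic to the tensor product of $\cN$ with the split exact complex obtained by setting $T_i=f_i/f_j$.

For $1\leq i\leq s$ we have $zJ^{s-i}\cB_{i-1}\cO_X\subset J^{s+k}\cN$ by (i) and (ii). Since $J\cO_X$ is invertible,
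\begin{equation}\label{into}
z\cB_{i-1}\cO_X\subset J^{k+i}\cN.
\end{equation}
The case $i=1$ shows that $z$ is a section of $\cN$.

For a sheaf $\cF$ on a model, let $G(\cF)$ be the complex of sections with support in $Z$ of the Godement resolution of $\cF$. It computes $H^*_Z(\cF)$. It is an exact functor of $\cF$, and it is functorial for morphisms of models. By (i) there is a double complex $C$ with columns
\[
G(\cB_0)\xrightarrow{\delta}G(\cB_0)^{b_1}\xrightarrow{\delta}G(\cB_1)^{b_2}\xrightarrow{\delta}\cdots\xrightarrow{\delta}G(\cB_{s-1})^{b_s},
\]
numbered from $0$ to $s$. Applying $G$ to \eqref{exact} gives a double complex $C'$ whose total complex is exact. By \eqref{into}, multiplication by $z$ is a morphism $C\to C'$.

Let $\eta\in0:_EJ^{k+1}$, and represent it by a cocycle $\alpha_0\in C^{0,d}$. Since $J^{k+1}\eta=0$, the element $\delta\alpha_0$ is, up to sign, the vertical coboundary of some $\alpha_1\in C^{1,d-1}$. Suppose that $\alpha_n\in C^{n,d-n}$ has been found in this way, with $1\leq n<s$. Then $\delta\alpha_n$ is a vertical cocycle, and its class lies in $H^{d-n}_Z(X_n,\cB_n)^{b_{n+1}}=0$. So we can find $\alpha_{n+1}$. Thus $\alpha_0$ extends to a cocycle of the total complex of $C$. The image of this cocycle in the total complex of $C'$ is a coboundary. Projecting to column $0$, we see that $z\alpha_0$ is a coboundary in $G(\cN)$. This is the first assertion.

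If $\cN=\omega_X$, we compose with the map $H^d_Z(X,\omega_X)\to E$ given by (D2) and obtain $z\eta=0$. Hence $z\in\ann(0:_EJ^{k+1})=J^{k+1}$.
\end{proof}

Our first application has a purely homological hypothesis, and it holds in any characteristic.

\begin{thm}\label{Ext BS}
Let $J$ be an $s$-generated reduction of $I$. Let $B_0=R$ and $B_1,\ldots,B_{s-1}$ be ideals such that $JB_{n-1}\subset B_n$ and $\Ext^n_R(B_n,R)=0$ for $1\leq n<s$. Then
\[
\Omega(I^{s+k}):B_{s-1}\subset J^{k+1}\quad\text{for all }k\geq0.
\]
\end{thm}

\begin{proof}
Apply Proposition \ref{key} with $X=\Bl(I)$, $\cN=\omega_X$, $X_n=\Spec R$ and $\cB_n=B_n$. Here $J\cO_X=I\cO_X$, and $H^{d-n}_\fm(B_n)=0$ by local duality.
\end{proof}

In the second application the hypothesis involves only analytic spreads. Taking every $I_n=R$ gives the theorems of Lipman and of Lipman and Sathaye.

\begin{thm}\label{flag BS}
Let $J$ be an $s$-generated ideal and let $k\geq0$. Let $I_1,\ldots,I_{s-1}$ be ideals containing $J$ such that $\ell(I_1\cdots I_n)\leq n$ for every $n$.
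\begin{itemize}
\item[(a)] If $R$ is excellent and contains $\QQ$, then $\adj(J^{s+k}):I_1\cdots I_{s-1}\subset J^{k+1}$.
\item[(b)] If $R$ is regular, of any characteristic, then $\overline{J^{s+k}}:I_1\cdots I_{s-1}\subset J^{k+1}$.
\end{itemize}
\end{thm}

\begin{proof}
Set $B_n=I_1\cdots I_n$. For $n\geq1$ the closed fiber of $\Bl(B_n)$ has dimension at most $n-1$.

(a) Let $X$ be a regular model on which $J$ and all the $I_n$ become invertible. Take $\cN=\omega_X$, and take $X_n=X$ and $\cB_n=B_n\cO_X$ for $n\geq1$. Let $\rho:X\to\Bl(B_n)$ be the natural map. By (D1), (V1) and the projection formula, $H^{d-n}_Z(X,\cB_n)$ is dual to
\[
H^n(X,\omega_X\otimes\cB_n^{-1})=H^n\big(\Bl(B_n),\rho_*\omega_X\otimes(B_n\cO_{\Bl(B_n)})^{-1}\big).
\]
This is zero, because $n$ exceeds the dimension of the closed fiber. So Proposition \ref{key} applies.

(b) By faithful flatness we may assume that $R$ is complete, and by (a) that its residue characteristic is positive. Let $X_n$ be the normalization of $\Bl(B_n)$, and let $X$ be that of $\Bl(JB_{s-1})$. Write $\cO^+$ for the integral closure of a structure sheaf in $\overline K$. Take $\cN=\cO_X^+$, and $\cB_n=B_n\cO^+_{X_n}$ for $n\geq1$. The sheaf $\cB_n$ is locally isomorphic to $\cO^+_{X_n}$, so condition (i) follows from (V2) and Lemma \ref{depth}. If $zB_{s-1}\subset\overline{J^{s+k}}$, then (ii) holds because $X$ is normal.

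Thus, for $\eta\in0:_EJ^{k+1}$, the natural map $E\to H^d_Z(X,\cO_X^+)$ sends $z\eta$ to zero. This map is the direct limit of the maps $E\to H^d_\fm(\mathbf R\Gamma(W,\cO_W))$ for finite covers $W\to X$, so it is injective by (V3). Hence $z\eta=0$, and $z\in J^{k+1}$ as before.
\end{proof}

\begin{cor}\label{product BS}
Let $\fa_1,\ldots,\fa_r$ be proper ideals, and set $\ell_j=\ell(\fa_1\cdots\fa_j)$. Let $J$ be any reduction of $I=\fa_1\cdots\fa_r$, let $k\geq0$, and set $\fc=\fa_1^{\ell_1+k}\cdots\fa_r^{\ell_r+k}$. If $R$ is excellent and contains $\QQ$, then $\adj(\fc)\subset J^{k+1}$. If $R$ is regular, then $\overline\fc\subset J^{k+1}$.
\end{cor}

\begin{proof}
Each $\Bl(\fa_1\cdots\fa_j)$ maps onto the preceding one, so $\ell_1\leq\cdots\leq\ell_r=\ell$. We may assume that $J$ is generated by $\ell$ elements. Let $I_n$ be the product of the $\fa_j$ with $\ell_j\leq n$. Then
\begin{equation}\label{Bn}
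B_n:=I_1\cdots I_n=\prod_{\ell_j\leq n}\fa_j^{\,n+1-\ell_j}
\end{equation}
has the same blowup as $I_n$, so $\ell(B_n)\leq n$. Moreover $\fc B_{\ell-1}=I^{\ell+k}$. Therefore $\adj(\fc)B_{\ell-1}\subset\adj(J^{\ell+k})$ and $\overline\fc\,B_{\ell-1}\subset\overline{J^{\ell+k}}$, and Theorem \ref{flag BS} applies.
\end{proof}

The statements about integral closure extend to regular local rings with finite residue field, on passing to $R[T]_{\fm R[T]}$.

\section{Special Reductions}

In this section $R$ contains $\QQ$, and $I$ is a proper ideal of analytic spread $\ell$. Our goal is the following upper bound. No condition is imposed on $I$ itself, or on the depth of any module.

\begin{thm}\label{upper}
If some reduction $H$ of $I$ has the $G_\ell$ property, then
\[
\core(I)\subset\Omega(I^\ell):H_{\leq1}H_{\leq2}\cdots H_{\leq\ell-1}.
\]
\end{thm}

The proof has two parts. We first produce sections of the canonical sheaf on the blowup of a reduction. We then show that the core lies in the conductor between the two blowups.

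\begin{lem}\label{sections}
Let $J$ have the $G_\infty$ property, and let $Y'=\Bl(J)$. Then $J_{\leq1}\cdots J_{\leq n}\subset H^0(Y',J^n\omega_{Y'})$ for every $n\geq0$.
\end{lem}

\begin{proof}
Write $\Omega_n=H^0(Y',J^n\omega_{Y'})$. This is a nonzero ideal whose formation commutes with localization. We claim that $R/\Omega_n$ has no associated prime of height greater than $n$. Granting this, $\Omega_0=R$, and the inclusion $J\Omega_{n-1}\subset\Omega_n$ implies that $J_{\leq n}\Omega_{n-1}\subset\Omega_n$. The lemma then follows by induction.

To prove the claim we localize. Thus we assume that $d>n$ and that $u\in R$ satisfies $\fm u\subset\Omega_n$, and we show that $u\in\Omega_n$. If $J=R$, then $\Omega_n=R$. If $d=1$, then $J$ is principal and $n=0$, so again $\Omega_n=R$. In the remaining cases $J$ is generated by $d$ elements, so $Z$ is a closed subscheme of $\PP^{d-1}$ over the residue field. Away from $Z$, the element $u$ is a section of $J^n\omega_{Y'}$.

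If $Z\neq\PP^{d-1}$, then $Z$ has codimension at least two in $Y'$, and $u\in\Omega_n$ by the $S_2$ property. If $Z=\PP^{d-1}$, then $u$ defines an element of
\[
\Hom(\cO_Z,K/J^n\omega_{Y'})\subset\Ext^1(\cO_Z(-n),\omega_{Y'})\subset\Ext^1(\cO_Z(-n),\omega^\bullet_{Y'}).
\]
The second inclusion holds because $\omega_{Y'}$ is the lowest cohomology sheaf of $\omega^\bullet_{Y'}$. By (D1), the Matlis dual of the last module is $H^{d-1}(\PP^{d-1},\cO(-n))$, which is zero since $n<d$. Hence $u\in\Omega_n$.
\end{proof}

The core need not commute with localization. The next lemma provides the substitute that we need.

\begin{lem}\label{lift}
Let $J$ be a reduction of $I$, let $\fp\supset J$ be a prime, and suppose that $f_1,\ldots,f_h\in J$ generate $J_\fp$. For each $y\in I$ there is an element $c\notin\fp$ such that
\[
\core(I)\subset(f_1,\ldots,f_{h-1},f_h+\lambda cy)R_\fp
\]
for all but finitely many $\lambda\in\QQ$.
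\end{lem}

\begin{proof}
If $\fp=\fm$, take $c=1$. The ideal $(f_1,\ldots,f_{h-1},f_h+\lambda y)$ is a reduction of $I$ when it generates the special fiber ring in a fixed large degree. This is an open condition on $\lambda$, and it holds for $\lambda=0$.

If $\fp\neq\fm$, write $J=(f_1,\ldots,f_h,g_1,\ldots,g_m)$. There is an element $b\in\fm\setminus\fp$ with $bg_j=\sum_ia_{ji}f_i$ for all $j$. Take $c=b^2$, and set
\[
J_\lambda=(f_1,\ldots,f_{h-1},\ f_h+\lambda b^2y,\ g_1+\lambda ba_{1h}y,\ldots,\ g_m+\lambda ba_{mh}y).
\]
This is a reduction of $I$, since $J_\lambda+\fm I=J+\fm I$. We have
\[
b(g_j+\lambda ba_{jh}y)=\sum_{i<h}a_{ji}f_i+a_{jh}(f_h+\lambda b^2y),
\]
so the first $h$ generators of $J_\lambda$ generate it at $\fp$.
\end{proof}

\begin{prop}\label{conductor}
Let $J$ be a reduction of $I$ having the $G_\infty$ property. Let $\nu:Y=\Bl(I)\to Y'=\Bl(J)$ be the induced finite morphism, and let $z\in\core(I)$. Then $z\,\nu_*\cO_Y\subset J\cO_{Y'}$ at every codimension one point of $Y'$.
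\end{prop}

\begin{proof}
Let $\xi$ be such a point, lying over a prime $\fp$ of height $h$. The assertion is trivial unless $\fp\supset J$. In that case $J_\fp$ is generated by $h$ elements, and we work on the closed subscheme $Y'\times_RR_\fp$ of $\PP^{h-1}_{R_\fp}$. By \eqref{dim}, this scheme contains the whole closed fiber $\PP^{h-1}_{\kappa(\fp)}$, and $\xi$ is the generic point of that fiber. Since $z\in J$, we may consider the coherent sheaf
\[
\cF=\cO_{Y'}+z(J\cO_{Y'})^{-1}\nu_*\cO_Y\ \subset\ \nu_*\cO_Y.
\]
We must show that $\cF_\xi=\cO_{Y',\xi}$.

The closure of any point of $\PP^{h-1}_{R_\fp}$ meets the closed fiber, and $\kappa(\fp)$ is infinite. So a general linear form avoids the associated points of any given coherent sheaf. We may therefore choose generators $f_1,\ldots,f_h\in J$ of $J_\fp$, with corresponding coordinates $T_1,\ldots,T_h$, so that each $T_i$ with $i<h$ is a nonzerodivisor on $\nu_*\cO_Y/\cF$ modulo its predecessors. Let $e$ be the point $[0:\cdots:0:1]$ of the closed fiber. Write
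\[
f=f_h,\qquad \mathbf t=(f_1/f,\ldots,f_{h-1}/f),\qquad A=\cO_{Y',e},\qquad C=(\nu_*\cO_Y)_e=A[I/f].
\]
Let $\overline A$ be the image of $A$ in $\overline C=C/\mathbf tC$. It is also the image of $R_\fp$. The ring $\overline C$ is finite over $\overline A$, and it is generated as an algebra by the classes $w_y$ of the elements $y/f$ with $y\in I$. Let $\zeta$ be the class of $z/f$.

Fix $y\in I$. By Lemma \ref{lift}, there is a unit $c$ of $R_\fp$ such that $\zeta\in(1+\lambda cw_y)\overline A$ for all but finitely many $\lambda\in\QQ$. By Lemma \ref{interp}, $\zeta\overline A[w_y]\subset\overline A$. By polarization, every product $w_{y_1}\cdots w_{y_n}$ is a $\QQ$-linear combination of powers $w_y^n$ with $y\in I$. Hence $\zeta\overline C\subset\overline A$, which means that $\cF_e\subset A+\mathbf tC$.

By the choice of coordinates, the first Koszul homology of $\mathbf t$ on $C/\cF_e$ vanishes. So $\cF_e\cap\mathbf tC=\mathbf t\cF_e$, and $\cF_e=A+\mathbf t\cF_e$. Nakayama's lemma gives $\cF_e=A$. It remains only to localize at $\xi$.
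\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{general}, there is a reduction $J$ of $H$ having the $G_\infty$ property, with $J_{\leq n}=H_{\leq n}$ for $n<\ell$. Let $z\in\core(I)$ and $u\in H_{\leq1}\cdots H_{\leq\ell-1}$. By Lemma \ref{sections} and Proposition \ref{conductor}, the inclusion $zu\,\nu_*\cO_Y\subset J^\ell\omega_{Y'}$ holds in codimension one, and hence everywhere. By (D3), $zu$ is a section of $J^\ell\omega_Y=I^\ell\omega_Y$.
\end{proof}

The same variation of a generator gives a second constraint on the core, which holds for every ideal.

\begin{lem}\label{cech}
Let $(f_1,\ldots,f_\ell)$ be a reduction of $I$, and let $z\in\core(I)$. For all $a_1,\ldots,a_\ell\geq1$ and $u\in I^{a_1+\cdots+a_\ell-\ell}$, the \v Cech class $[zu/f_1^{a_1}\cdots f_\ell^{a_\ell}]\in H^\ell_I(R)$ is zero.
\end{lem}

\begin{proof}
We induct on the number of exponents greater than $1$, for all reductions at once. If there are none, the class vanishes because $z\in(f_1,\ldots,f_\ell)$. Otherwise we may assume that $a_\ell=b+1>1$. By polarization we may also assume that $u=u'y^b$, with $y\in I$ and $u'\in I^{a_1+\cdots+a_{\ell-1}-(\ell-1)}$. Set
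\[
f=f_\ell,\qquad \fq=(f_1^{a_1},\ldots,f_{\ell-1}^{a_{\ell-1}}),\qquad \gamma=[zu'/f_1^{a_1}\cdots f_{\ell-1}^{a_{\ell-1}}]\in M=H^{\ell-1}_\fq(R).
\]
Since $H^\ell_I(R)$ is the cokernel of $M\to M_f$, we must show that $w^b\gamma/f$ lies in the image of $M$, where $w=y/f$.

For all but finitely many $\lambda\in\QQ$, replacing $f$ by $g=f+\lambda y$ gives another reduction. Then $\fq+(f)$ and $\fq+(g)$ have the same radical, so $M_f=M_g$. By induction, $\gamma/g=(1+\lambda w)^{-1}\gamma/f$ lies in the image of $M$. The element $\gamma/f$ belongs to $0:_{M_f}\fq$, which is a module over $R_f/\fq R_f$. The image of $w$ in this ring is integral over $R$, because $y$ is integral over $(f_1,\ldots,f_\ell)$. Lemma \ref{interp} now finishes the proof.
\end{proof}

\section{Formulas for the Core}

We now come to our main results. The first concerns products whose factors have increasing heights.

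\begin{thm}\label{core thm}
Suppose that $R$ contains $\QQ$. Let $\fa_1,\ldots,\fa_r$ be proper ideals of heights $g_1,\ldots,g_r$ such that $\ell(\fa_1\cdots\fa_j)=g_j$ for every $j$. Then
\[
\core(\fa_1\cdots\fa_r)\subset\Omega(\fa_1^{g_1}\cdots\fa_r^{g_r}).
\]
Equality holds in each of the following cases:
\begin{itemize}
\item[(a)] $\Bl(\fa_1\cdots\fa_j)$ is Cohen--Macaulay for every $j<r$;
\item[(b)] $R=\Bbbk[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$ for a field $\Bbbk$, and each $\fa_j$ is generated by polynomials in $x_1,\ldots,x_{g_j}$;
\item[(c)] $R$ is excellent and $\Bl(\fa_1\cdots\fa_r)$ has rational singularities.
\end{itemize}
In case \textup{(c)}, $\core(\fa_1\cdots\fa_r)=\adj(\fa_1^{g_1}\cdots\fa_r^{g_r})$.
\end{thm}

\begin{proof}
Write $I=\fa_1\cdots\fa_r$, $Y=\Bl(I)$ and $\fc=\fa_1^{g_1}\cdots\fa_r^{g_r}$. As in Corollary \ref{product BS}, we have $g_1\leq\cdots\leq g_r=\ell$.

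We build a special reduction one factor at a time. Set $J_0=R$, and suppose that $J_{j-1}$ is a reduction of $\fa_1\cdots\fa_{j-1}$ having the $G_\infty$ property. The ideal $J_{j-1}\fa_j$ has analytic spread $g_j$. It agrees with $J_{j-1}$ at all primes of height less than $g_j$, so it has the $G_{g_j}$ property. By Lemma \ref{general} it has a reduction $J_j$ which has the $G_\infty$ property and which agrees with $J_{j-1}$ at those primes.

Let $H=J_r$. For $n<\ell$, let $j(n)$ be the number of indices $j$ with $g_j\leq n$. Then $H$ agrees with $J_{j(n)}$ at all primes of height at most $n$, so $J_{j(n)}\subset H_{\leq n}$. Since $J_j\cO_Y=\fa_1\cdots\fa_j\cO_Y$, the ideal $B=J_{j(1)}\cdots J_{j(\ell-1)}$ satisfies $B\cO_Y=\prod_j\fa_j^{\ell-g_j}\cO_Y$. Theorem \ref{upper} and \eqref{cancel} now give
\[
\core(I)\subset\Omega(I^\ell):B=\Omega(\fc).
\]

For the reverse inclusion, let $J$ be any $\ell$-generated reduction of $I$, and let $B_n$ be as in \eqref{Bn}. Then $JB_{n-1}\subset B_n$, and $\Omega(\fc)=\Omega(I^\ell):B_{\ell-1}$ by \eqref{cancel}. We show that $\Omega(\fc)\subset J$.

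In case (a), apply Proposition \ref{key} with $X=Y$, $\cN=\omega_Y$, $X_n=\Bl(B_n)$ and $\cB_n=B_n\cO_{X_n}$. For $1\leq n<\ell$ the model $X_n$ is Cohen--Macaulay, and its closed fiber has dimension at most $n-1$. So Lemma \ref{depth} supplies the required vanishing.

In case (b), the ideal $B_n$ is generated by polynomials in at most $n$ variables. So it has projective dimension at most $n-1$, and Theorem \ref{Ext BS} applies.

In case (c), we have $\Omega(\fc)=\adj(\fc)$, and Corollary \ref{product BS} applies.
\end{proof}

\begin{ex}
The hypothesis on analytic spreads is automatic if $g_1\leq\cdots\leq g_r$ and each $\fa_j$ is extended from an ideal of $\Bbbk[x_1,\ldots,x_{g_j}]$ which is primary to $(x_1,\ldots,x_{g_j})$. So case (b) computes the core of every such product.

The hypothesis is also automatic for $\fa\fb$, where $\ell(\fa)=\h\fa=g$ and $\fb$ is $\fm$-primary. If $\fa$ has a Cohen--Macaulay blowup, for instance if it is a power of a complete intersection, then case (a) gives
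\[
\core(\fa\fb)=\Omega(\fa^g\fb^d)\quad\text{for every $\fm$-primary ideal }\fb.
\]

For a small instance, let $d=3$, $\fp=(x_1,x_2)$ and $I=\fp^2\fm$. Then $\core(I)=\adj(\fp^4\fm^3)=\fp^3\cap\fm^5$. Three general cubics in $I$ generate $\fp^2$ locally at $\fp$. So the core is not a finite intersection of general reductions.
\end{ex}

We turn to products of ideals in disjoint sets of variables. Let $\Bbbk$ be a field of characteristic zero. For $1\leq j\leq r$, let $P_j$ be a polynomial ring over $\Bbbk$ in $g_j\geq2$ variables, and let $\fa_j\subset P_j$ be any ideal primary to the homogeneous maximal ideal. The ideals $\Omega(\fa_j^n)\subset P_j$ are defined as in Section 2, using $Y_j=\Bl(\fa_j)$, and they have finite colength. Let $R$ be the localization of $P=P_1\otimes_\Bbbk\cdots\otimes_\Bbbk P_r$ at the origin. For a nonempty set $S\subset\{1,\ldots,r\}$, put
\[
\ell(S)=1+\sum_{j\in S}(g_j-1).
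\]

\begin{thm}\label{disjoint thm}
With this notation,
\[
\core(\fa_1\cdots\fa_rR)
=\sum_{\sigma}\ \prod_{j=1}^r\Omega\Big(\fa_{\sigma(j)}^{\,\ell(\{\sigma(1),\ldots,\sigma(j)\})}\Big)R
=\bigcap_{S\neq\emptyset}\ \sum_{j\in S}\Omega\big(\fa_j^{\ell(S)}\big)R,
\]
where $\sigma$ runs over the permutations of $\{1,\ldots,r\}$.
\end{thm}

\begin{proof}
Write $I=\fa_1\cdots\fa_rR$ and $I_S=\prod_{j\in S}\fa_jR$. Over $P$, the blowup $Y_S$ of $\prod_{j\in S}\fa_j$ is the product of the $Y_j$ with $j\in S$ and an affine space. Hence $\ell(I_S)=\ell(S)$. We prove three inclusions.

\emph{The sum lies in the core.} It suffices to treat $\sigma=\mathrm{id}$. Let $\ell_j=\ell(\{1,\ldots,j\})$ and $\ell=\ell_r$, and let $B_n$ be as in \eqref{Bn}. This ideal is extended from a tensor product of ideals in the rings $P_j$ with $\ell_j\leq n$. So its projective dimension is at most $\sum_{\ell_j\leq n}(g_j-1)\leq n-1$. By Theorem \ref{Ext BS} and \eqref{cancel}, the core contains $\Omega(\fa_1^{\ell_1}\cdots\fa_r^{\ell_r}R)$. This ideal equals $\prod_j\Omega(\fa_j^{\ell_j})R$, because the canonical sheaf of $Y_1\times\cdots\times Y_r$ is the external tensor product of the $\omega_{Y_j}$.

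\emph{The core lies in the intersection.} Fix $S$, and write $n=\ell(S)$. Multiplying a reduction of $I_S$ by the remaining factors gives a reduction of $I$. So $\core(I)\subset\core(I_S)$.

Let $U\subset Y_S$ be the complement of the exceptional divisor, and let $N$ be the image of the restriction map
\[
H^{n-1}(Y_S,\cO(-n))\to H^{n-1}(U,\cO_U).
\]
After tensoring with $R$, the target is $H^n_{I_S}(R)$. Computing with the \v Cech cover given by a minimal reduction of $I_S$, we see that $N\otimes R$ consists of the classes $[u/f_1^{a_1}\cdots f_n^{a_n}]$ with $u\in I_S^{a_1+\cdots+a_n-n}$. By Lemma \ref{cech}, $\core(I_S)$ annihilates $N\otimes R$.

Now let $U_j=Y_j\setminus Z$ be the punctured affine space, and let $N_j$ be the image of $H^{g_j-1}(Y_j,\cO(-n))$ in $E_j=H^{g_j-1}(U_j,\cO)$. Neither $Y_j$ nor $U_j$ has quasi-coherent cohomology above degree $g_j-1$. So the K\"unneth formula gives $N=\bigotimes_{j\in S}N_j\otimes\bigotimes_{j\notin S}P_j$. The module $N_j$ has finite length, $E_j$ is the injective hull of $\Bbbk$, and there is an exact sequence
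\[
0\to N_j\to E_j\to H^{g_j}_Z(Y_j,\cO(-n))\to H^{g_j}(Y_j,\cO(-n))=0.
\]
By (D1), the Matlis dual of $N_j$ is the quotient of $\widehat{P_j}$ by an ideal isomorphic to $\Omega(\fa_j^n)\widehat{P_j}$. Isomorphic ideals of finite colength in $\widehat{P_j}$ are equal, since $g_j\geq2$. Thus $\ann N_j=\Omega(\fa_j^n)$. Tensoring the injections $P_j/\ann N_j\to\operatorname{End}_\Bbbk(N_j)$, we get $\ann N=\sum_{j\in S}\Omega(\fa_j^n)P$, as required.

\emph{The intersection lies in the sum.} We may work in $P$. Choose a $\Bbbk$-basis of each $P_j$ adapted to the finite descending chain of ideals $\Omega(\fa_j^n)$, $1\leq n\leq\ell$. The intersection is then spanned by the products $u_1\cdots u_r$ of basis elements that it contains. Given such a product, every nonempty $S$ contains an index $j$ with $u_j\in\Omega(\fa_j^{\ell(S)})$. Let $\sigma(r)$ be such an index for $\{1,\ldots,r\}$. Remove it, let $\sigma(r-1)$ be such an index for the remaining set, and continue. Then $u_1\cdots u_r$ lies in the summand corresponding to $\sigma$.
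\end{proof}

\begin{ex}
If $\fa_j$ is generated by the variables of $P_j$, then $\Omega(\fa_j^n)=\fa_j^{n-g_j+1}$ for $n\geq g_j$. In this case Theorem \ref{disjoint thm} shows that $\adj(\fa_1^{n_1}\cdots\fa_r^{n_r})$ lies in the core only if the exponents are at least those of Corollary \ref{product BS} for some ordering of the factors. So those exponents are optimal.

For $\fa=(x_1,\ldots,x_m)$ and $\fb=(y_1,\ldots,y_n)$, the product $\fa\fb$ is the edge ideal of a complete bipartite graph, and
\[
\core(\fa\fb)=\fa^n\fb+\fa\fb^m.
\]
The Dedekind--Mertens lemma says that the right side lies in one particular reduction, the content ideal of $(\sum x_iT^i)(\sum y_jT^j)$; see \cite{CVV}. The case $m=n=2$ agrees with the formula of Fouli and Morey \cite{FM} for even cycles. For any $r$, the multidegrees of the generators of the core are those of the Sylvester-type formulas of Sturmfels and Zelevinsky \cite{SZ} for the resultant of multilinear forms.
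\end{ex}

\begin{rem}
If $R$ contains $\QQ$ and $I$ itself has the $G_\ell$ property, our two bounds return the earlier formulas. Let $g=\h I$. Under the depth conditions of \cite{PU}, the ideals $B_n=I^{\max\{0,n-g+1\}}$ satisfy the hypotheses of Theorem \ref{Ext BS}. With Theorem \ref{upper} this gives $\core(I)=\Omega(I^g)$, the canonical module form of the theorem of Polini and Ulrich.

If instead $I$ is strongly stable, then $I_{\leq n}$ is generated by monomials in $x_1,\ldots,x_n$. So we may take $B_n=I_{\leq1}\cdots I_{\leq n}$, and $\core(I)=\Omega(I^\ell):B_{\ell-1}$. Consider the ideals of \cite{Smith},
\[
I=(x_1,\ldots,x_{g-1})\fm+x_g(x_g,\ldots,x_\nu),\qquad 2\leq g<d,\quad g\leq\nu\leq d.
\]
They have $\ell=d$ and are normal \cite{CNPY}, so $\Omega(I^d)=\adj(I^d)$ is given by Howald's theorem \cite{Howald}. The Newton polyhedron of $I$ is cut out of the positive orthant by
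\[
\sum_{i\leq g}\alpha_i\geq1,\qquad 2\sum_{i<g}\alpha_i+\sum_{g\leq i\leq\nu}\alpha_i\geq2,\qquad\sum_i\alpha_i\geq2.
\]
The three linear forms have minimum values $d-g$, $2d-\nu-g$ and $d-g$ on $B_{d-1}$. It follows that the monomials of the core are defined by the first two inequalities together with $\sum_i\alpha_i\geq g+1$. This is Smith's formula $\core(I)=I\fm^{g-1}$, localized at the origin.
\end{rem}

\begin{rem}\label{limits}
The hypothesis on $H$ cannot be omitted from Theorem \ref{upper}. Let $I=(x_1^2+x_2^3,\ x_1x_2,\ x_2^2x_3)$ in three variables. For the weights $(2,1,1)$, the initial forms of the generators have equal weight and are algebraically independent. So $\ell=3$ and $\core(I)=I$. At $\fp=(x_1,x_2)$ the ideal $I$ localizes to $\fp^2$, whereas $\Omega(I^3):I_{\leq1}I_{\leq2}$ localizes to $\fp^3$. We do not know whether equality holds in Theorem \ref{core thm} when none of (a), (b), (c) is assumed.
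\end{rem}

\end{document}
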